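\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal Specificity and Completion Times of Kinetic Proofreading Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Biochemical systems tell similar substrates apart by testing them repeatedly, and every test delays the product. This tradeoff between specificity and completion time has been studied for particular proofreading schemes. Here we optimize it over all Markov networks with $N$ intermediate states in which the discriminating transitions are $f$ times faster for the wrong substrate and the other transitions have bounded rates. We reduce the minimization of any weighted sum of the time and the error $\eta$ exactly to an explicit program, and show that no network outperforms chains that jump forward and retreat one step at a time. At high specificity the least time is $[N+O(1)]/(1-\eta^{-1/N}/f)$, uniformly down to the Hopfield limit $\eta=f^{-N}$. At that limit the time has a simple pole, whose residue we compute, whereas the standard schemes diverge at least as the $N$th power. With unlimited states the least time is $\ln(1/\eta)/(\ln f-1+1/f)+O(1)$. For small errors, a single formula connects these regimes and is asymptotically accurate to a factor of two for every $N$.
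\end{abstract}
\maketitle

\section{Introduction}

Enzymes and receptors routinely select one substrate from among close competitors. Kinetic proofreading \cite{Hopfield,Ninio} explains how this is possible: a substrate is tested several times before it is committed, so that a small difference in rates is compounded. The idea was introduced for biosynthesis and is also used to model antigen recognition \cite{McKeithan}. Each test takes time, however, and rejects some correct substrates. How fast can a mechanism of a given size be when its error is prescribed?

Munsky, Nemenman and Bel \cite{MNB} solved a two-branch chain with uniform rates and compared two ways of rejecting a substrate. In {\em directed kinetic proofreading} (dKPR) the substrate is reset to the origin, and in the {\em absorption mode} (AM) it retreats one step at a time. For chains of 16 steps they observed that the AM usually reaches a given specificity sooner, and they left the tradeoff itself open. Murugan, Huse and Leibler \cite{MHL} later found regimes of ladder networks in which a small increase of the error buys a large saving of time. Chiuchiu, Mondal and Pigolotti \cite{CMP} computed Pareto fronts numerically for an $N$-step reset scheme, and found that the speed vanishes as the $N$th power of the distance from the smallest error. Other studies asked when speed and accuracy conflict in specific mechanisms \cite{BKI,BM}. Results for arbitrary topologies concern dissipation \cite{WAG,Ravi}, or bound sensitivity by the size of the network \cite{OH,LB}. To our knowledge, neither the least completion time at a given error and size nor the best topology has been determined.

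Statistics offers two related results. Wald \cite{Wald} bounded the duration of a sequential test by a relative entropy. His theory has been developed for Poisson processes \cite{DKW,PS} and applied to cellular decisions \cite{SV}, but it places no limit on memory. Hellman and Cover \cite{HC} found the least error of a test with finite memory, but placed no limit on time. A proofreading network is limited in both. We borrow from decision theory the device of ordering memory states by their expected payoffs and taking the convex hull of those payoffs \cite{SS,Wilson}.

In this article we optimize the completion time over all networks of a given size. Section II defines the networks and gives an exact solution for every weighted sum of time and error, Eq.~(\ref{exact}). Section III derives closed forms at a prescribed error: Eq.~(\ref{high}) at high specificity, Eqs.~(\ref{all}) and (\ref{wald}) at lower specificity, and Eq.~(\ref{pole}) near the smallest attainable error. It then compares these limits with the schemes of Ref.~\cite{MNB}. Section IV discusses their scope.

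\section{The Model}

We keep the two-branch geometry of Ref.~\cite{MNB} but allow the branches to be arbitrary. The process starts at the origin, state $0$, where no substrate is bound. The correct and wrong branches are copies of one directed graph, with at most $N$ intermediate states and an absorbing product state. From an intermediate state $i$ the process may jump to any state $j$ of the same branch, including the product, or to the origin. The rates are
\begin{equation}
k_1(b_{ij}+c_{ij})\quad\text{(correct)},\qquad k_2(b_{ij}+fc_{ij})\quad\text{(wrong)},
\end{equation}
where $f>1$ and $b_{ij},c_{ij}\ge0$. From the origin, the two branches are entered at state $j$, possibly the product itself, with rates $k_1b_{0j}$ and $k_2b_{0j}$.

We call the $b$ transitions {\em blind} and the $c$ transitions {\em sensitive}. A transition with a discrimination factor between $1$ and $f$ is equivalent to one of each in parallel. Some rate must be bounded for the question to make sense, and we require
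\begin{equation}
\sum_j b_{ij}\le1\quad\text{for the origin and every intermediate state.}\label{budget}
\end{equation}
The sensitive rates are unrestricted, and transitions of either kind may point in any direction.

The chains of Ref.~\cite{MNB} with branch lengths $N+1$ have $b_{i,i+1}=1$. The AM has $c_{i,i-1}=\theta$ and dKPR has $c_{i0}=\psi$. The twenty percent difference considered there corresponds to $f=1.25$.

We assume that the product can be reached and that, from every intermediate state, the process eventually reaches the product or the origin. In the correct branch, let $\alpha_C(j)$ be the probability that the product is reached first from state $j$. Let $\tau_C(j)$ be the mean time until either is reached, in units of $1/k_1$. Define $\alpha_W(j)$ and $\tau_W(j)$ likewise in the wrong branch, with time in units of $1/k_2$. Without an argument, these symbols denote sums weighted by $b_{0j}$, for example $\alpha_C=\sum_jb_{0j}\alpha_C(j)$.

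Successive excursions from the origin are independent. The mean completion time and the probability of correct completion are therefore
\[
\bar t=\frac{1+\tau_C+\tau_W}{k_1\alpha_C+k_2\alpha_W},\qquad
P_C=1-P_W=\frac{k_1\alpha_C}{k_1\alpha_C+k_2\alpha_W}.
\]
We use the error ratio and the time per correct product,
\begin{equation}
\eta=\frac{k_1P_W}{k_2P_C}=\frac{\alpha_W}{\alpha_C},\qquad
T=\frac{k_1\bar t}{P_C}=\frac{1+\tau_C+\tau_W}{\alpha_C}.\label{defs}
\end{equation}
Neither depends on $k_1$ or $k_2$, so equal and unequal forward rates are treated together. We write $T_N(\eta)$ for the infimum of $T$ over all networks with error at most $\eta$.

To solve the optimization, charge a penalty $\kappa>0$ per error. For a given network put $J=T+\kappa\eta$, and assign to each state a point $(w_j,u_j)$ in the plane,
\begin{equation}
w_j=\kappa\alpha_W(j)+\tau_W(j),\qquad u_j=J\alpha_C(j)-\tau_C(j).
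\end{equation}
The origin is at $(0,0)$ and the product is at $(\kappa,J)$. The backward equations at an intermediate state $i$, and Eq.~(\ref{defs}), become
\begin{align}
\sum_j(b_{ij}+c_{ij})(u_j-u_i)&=1,\label{bu}\\
\sum_j(b_{ij}+fc_{ij})(w_j-w_i)&=-1,\label{bw}\\
\sum_jb_{0j}(u_j-w_j)&=1.\label{b0}
\end{align}

Every intermediate state has $w_j>0$ and $u_j<J$. Thus the origin is the unique leftmost point and the product is the unique highest point. The upper boundary of the convex hull joins them through $n\le N$ vertices, which are intermediate states and which we label $1,\dots,n$. Write the edges of this boundary as the vectors $(\Delta_lx_l,\Delta_l)$, where
\begin{equation}
\Delta_1,\dots,\Delta_{n+1}>0,\qquad 0<x_1<\dots<x_{n+1}.\label{list}
\end{equation}
Then $\sum_l\Delta_l=J$ and
\begin{equation}
\sum_l\Delta_lx_l=\kappa.\label{ca}
\end{equation}
With the notation $(z)_+=\max(z,0)$, we also have, for every $x>0$,
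\begin{equation}
\max_j\,(u_j-w_j/x)=\sum_l\Delta_l\,(1-x_l/x)_+ .\label{support}
\end{equation}
For $x=x_i$ this maximum is attained at vertex $i$. Setting $x=1$ and using Eqs.~(\ref{budget}) and (\ref{b0}) gives
\begin{equation}
\sum_l\Delta_l\,(1-x_l)_+\ge1.\label{cb}
\end{equation}

Now take a vertex $i$, divide Eq.~(\ref{bw}) by $fx_i$, and subtract it from Eq.~(\ref{bu}):
\[
\sum_jb_{ij}\left[u_j-u_i-\frac{w_j-w_i}{fx_i}\right]
+\sum_jc_{ij}\left[u_j-u_i-\frac{w_j-w_i}{x_i}\right]=1+\frac1{fx_i}.
\]
Every bracket in the second sum is nonpositive, so the sensitive rates can be dropped, however large they are. By Eq.~(\ref{budget}), the first sum is at most the maximum of its bracket over all states. Equation (\ref{support}) at $x=fx_i$ evaluates that maximum, and we obtain
\begin{equation}
\sum_{l>i}\Delta_l\left(1-\frac{x_l}{fx_i}\right)_+\ge1+\frac1{fx_i},\qquad i=1,\dots,n.\label{cc}
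\end{equation}

These necessary conditions are also sufficient. Take any list (\ref{list}) with $n\le N$ that satisfies Eqs.~(\ref{ca}), (\ref{cb}) and (\ref{cc}). Put $U_i=\sum_{l\le i}\Delta_l$, $W_i=\sum_{l\le i}\Delta_lx_l$ and $J=U_{n+1}$. Build a network with intermediate states $1,\dots,n$ and product $n+1$ as follows. Each state $i$ has one blind transition, of rate $1$, to
\[
j(0)=\max\{l:x_l<1\},\qquad j(i)=\max\{l:x_l<fx_i\}\quad(i\ge1).
\]
Equations (\ref{cb}) and (\ref{cc}) ensure that $j(i)>i$. Each intermediate state also has one sensitive transition, to $i-1$, with rate
\begin{equation}
\theta_i=\frac{1+W_{j(i)}-W_i}{f\Delta_ix_i}.\label{rates}
\end{equation}
We call a network with these connections a {\em skip chain}.

By Eq.~(\ref{rates}), $W$ solves Eq.~(\ref{bw}) with boundary values $0$ and $\kappa$. Hence $W_i=\kappa\alpha_W(i)+\tau_W(i)$. By Eq.~(\ref{cc}),
\[
U_{j(i)}-U_i-\theta_i\Delta_i=\sum_{l>i}\Delta_l\left(1-\frac{x_l}{fx_i}\right)_+-\frac1{fx_i}\ge1 .
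\]
In the correct branch $U$ therefore grows at a mean rate of at least one, which gives $U_i\le J\alpha_C(i)-\tau_C(i)$. Finally, Eq.~(\ref{cb}) says that $U_{j(0)}-W_{j(0)}\ge1$. Substituting the two preceding relations yields $T+\kappa\eta\le J$.

We have proved that, for every $N$, $f>1$ and $\kappa>0$,
\begin{equation}
\inf_{\rm networks}(T+\kappa\eta)=\inf\Big\{\sum_l\Delta_l:\ n\le N,\ \text{Eqs.~(\ref{list}), (\ref{ca}), (\ref{cb}), (\ref{cc})}\Big\}.\label{exact}
\end{equation}
Moreover, {\em every network is matched or beaten, in $T+\kappa\eta$, by a skip chain with no more states}. Resets, parallel pathways and other backward jumps are never needed. The right side of Eq.~(\ref{exact}) no longer involves a graph, and for fixed $x_l$ it is a linear program. As $\kappa$ varies, it determines the lower convex envelope of $T_N(\eta)$ exactly.

\section{Results and Discussion}

We now fix the error $\eta<1$ and study $T_N(\eta)$ itself. We use the notation
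\begin{equation}
\eps=\ln f,\qquad \Lambda=\ln(1/\eta),\qquad s=\Lambda/N,
\end{equation}
so that $s$ is the logarithmic specificity required of each state. We also define
\begin{equation}
\phi(y)=(1-e^{y-\eps})_+,\qquad v(s)=\sum_{j\ge1}\phi(js),\qquad
D=\int_0^\infty\!\phi(y)\,dy=\ln f-1+\frac1f .
\end{equation}
The function $\phi$ is nonincreasing, is concave on $[0,\eps]$, and vanishes beyond $\eps$. The letter $K$ denotes constants that depend only on $f$.

\subsection{A Lower Bound for All Networks}

The hull of Section II exists for every $\kappa$, and we first choose $\kappa$ conveniently. Its last edge has
\[
x_{n+1}=\max_{j\ne{\rm product}}\frac{\kappa-w_j}{J-u_j},
\]
which is continuous in $\kappa$ and tends to zero as $\kappa\to0$.

Since $\eta<1$, some state has $\alpha_C(j)>\alpha_W(j)$. The origin can be reached from that state in the wrong branch, hence also in the correct one, so $\alpha_C(j)<1$. As $\kappa\to\infty$, its ratio tends to $[1-\alpha_W(j)]/\{\eta[1-\alpha_C(j)]\}$, which exceeds $1/\eta$. There is therefore a value of $\kappa$ for which
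\begin{equation}
x_{n+1}=\frac1\eta,\qquad T=J-\kappa\eta=\sum_l\Delta_l\,(1-\eta x_l).\label{Tsum}
\end{equation}
All terms of this sum are nonnegative.

Put $y_l=\ln x_l$ and $d_i=y_{i+1}-y_i$. Equation (\ref{cb}) gives $y_1<0$, and Eq.~(\ref{cc}) gives $d_i<\eps$. Hence
\begin{equation}
\Lambda<\sum_{i=1}^nd_i<N\eps .\label{hopf}
\end{equation}
This recovers the Hopfield limit $\eta>f^{-N}$, and from now on we take $0<s<\eps$.

Fix $a\in[0,\eps)$. Let $H$ be any number such that, for every increasing sequence $y$ and every $l$,
\begin{equation}
S_l\equiv\sum_{i<l}(d_i-a)_+\,\phi(y_l-y_i)\le H.\label{S}
\end{equation}
Equation (\ref{cc}) implies $\sum_{l>i}\Delta_l\phi(y_l-y_i)\ge1$. Multiply this inequality by $(d_i-a)_+(1-\eta fx_i)_+$ and sum over $i$. Whenever $\phi(y_l-y_i)>0$ we have $x_l<fx_i$, and so $(1-\eta fx_i)_+\le1-\eta x_l$. It follows that
\begin{equation}
\sum_i(d_i-a)_+(1-\eta fx_i)_+\le\sum_l\Delta_l(1-\eta x_l)S_l\le HT.\label{dual}
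\end{equation}

Without the factors $(1-\eta fx_i)_+$, the left side would be at least $\Lambda-Na$, by Eq.~(\ref{hopf}). Since $d_i<\eps$, we have $(d_i-a)_+\le(1-a/\eps)d_i$. Those factors therefore reduce the left side by at most
\[
\Big(1-\frac a\eps\Big)\sum_id_i\min(1,e^{y_i+\eps-\Lambda})
\le\Big(1-\frac a\eps\Big)\int_{-\infty}^\Lambda\min(1,e^{y+\eps-\Lambda})\,dy
=\Big(1-\frac a\eps\Big)(1+\eps).
\]
We arrive at
\begin{equation}
H\,T_N(\eta)\ge N(s-a)-(1+1/\eps)(\eps-a).\label{master}
\end{equation}
Here we could pass from $T$ to $T_N(\eta)$ because a network with a smaller error has a larger right side.

One choice of $H$ is always available. Put $t_i=y_l-y_i$, so that $t_i=t_{i+1}+d_i$. Because $\phi$ is nonincreasing, a nonzero term of $S_l$ is at most the integral of $\phi$ over $(t_{i+1}+a,\,t_i)$. These intervals are disjoint and lie to the right of $a$. Thus we may take
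\begin{equation}
H=\Phi(a)\equiv\int_a^\infty\phi(y)\,dy.\label{Phi}
\end{equation}

\subsection{High Specificity: Optimality of the Absorption Mode}

Let $s_0$ be the unique root of $2s-\eps=e^{\eps-s}-1$. It lies between $\eps/2$ and $\eps$, and $s_0/\eps\to2/3$ as $f\to1$. For every $N$ and all $s_0\le s<\eps$, we show that
\begin{equation}
\frac{N-2-2/\eps}{1-\eta^{-1/N}/f}\ \le\ T_N(\eta)\ \le\ 1+\frac{N+1/(e^s-1)}{1-\eta^{-1/N}/f}.\label{high}
\end{equation}
The denominator is $\phi(s)$. The two bounds agree to relative order $1/N$, however close $\eta$ is to $f^{-N}$.

For the lower bound, put $\zeta=\eps-s$ and choose $a=s-(e^\zeta-1)$. The condition $s\ge s_0$ is equivalent to $a\ge\zeta$. We improve on Eq.~(\ref{Phi}) by treating one term of $S_l$ separately.

If $S_l\ne0$, let $i$ be the largest index below $l$ with $d_i>a$, and put $t=t_i\ge d_i$. Its term is at most $(t-a)\phi(t)$. The intervals belonging to all other nonzero terms lie to the right of $t+a$. Hence
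\[
S_l\le F(t)\equiv(t-a)\phi(t)+\Phi(t+a).
\]
For $a<t<\eps-a$ we have $F'(t)=e^{t-\eps}[e^a-1-(t-a)]$. This is positive, because
\[
t-a<\eps-2a\le s-a=e^\zeta-1\le e^a-1 .
\]
For $t\ge\eps-a$ we have $F(t)=(t-a)\phi(t)$. So $F$ never exceeds the maximum of $(t-a)\phi(t)$. That function is concave on $[a,\eps]$, and our choice of $a$ makes it stationary at $t=s$. We may therefore take $H=(s-a)\phi(s)$. Since $\eps-a=\zeta+e^\zeta-1\le2(s-a)$, Eq.~(\ref{master}) gives the lower bound in Eq.~(\ref{high}).

For the upper bound, consider an AM chain with site-dependent backward rates $\theta_i=\rho_i/\rho_{i-1}$, $i=1,\dots,N$. The increments of $\alpha_C(i)$ are proportional to the $\rho_i$, so $\alpha_C=\rho_0/\sum_{l=0}^N\rho_l$. Flux balance across each bond shows that the mean time spent at state $i$ per correct product is $\sum_{l\ge i}\rho_l/\rho_i$. In the wrong branch $\rho_l$ is replaced by $f^l\rho_l$. Thus
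\begin{equation}
\eta=\frac{\sum_l\rho_l}{\sum_lf^l\rho_l},\qquad
T=\sum_{0\le i\le l\le N}\frac{\rho_l}{\rho_i}+\eta\sum_{1\le i\le l\le N}\frac{f^l\rho_l}{f^i\rho_i}.\label{AM}
\end{equation}

Put $\theta=e^s/f=1-\phi(s)$. Choose $\rho_l=\theta^l$ for $l<N$ and $\rho_N=\theta^N/(1-\theta)$. This is a uniform chain except for a bottleneck at the last state, which recalls the slowly exited end states of Ref.~\cite{HC}. Then $\sum_{l\ge i}\rho_l=\theta^i/(1-\theta)$ for every $i$.

Keeping only $l=N$ in the denominator of Eq.~(\ref{AM}) shows that the error is at most $e^{-Ns}$. The first sum in $T$ equals $1+N/(1-\theta)$. For the second term we use $\eta\sum_{l\ge i}f^l\rho_l\le1/(1-\theta)$ and $f^i\rho_i\ge e^{si}$, which bound it by $1/[(1-\theta)(e^s-1)]$. This proves the upper bound in Eq.~(\ref{high}), and does so for all $0<s<\eps$.

\subsection{Lower Specificity: Long Forward Jumps}

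When less specificity is required of each state, single forward steps cease to be optimal. For $\Lambda\ge K$ and every $N>\Lambda/\eps$, we show that
\begin{equation}
\Big(1-\frac K\Lambda\Big)\frac{N}{v(s)+\phi(s)}\ \le\ T_N(\eta)\ \le\ \Big(1+\frac K\Lambda\Big)\frac N{v(s)} .\label{all}
\end{equation}
Since $\phi(s)$ is the first term of $v(s)$, the two sides differ asymptotically by at most a factor of two. Their ratio tends to one when also $s\to0$.

First let $s>\eps/2$, so that $v(s)=\phi(s)$. The upper bound follows from that in Eq.~(\ref{high}), because $1/N+1/(Ns)\le(1+\eps)/\Lambda$. For the lower bound, take $a=2s-\eps$. Concavity gives $\Phi(a)\le2(\eps-s)\phi(s)$. Equation (\ref{master}) then gives $T_N\ge(N-2-2/\eps)/[2\phi(s)]$, which suffices because $N>\Lambda/\eps$.

Now let $s\le\eps/2$. Using monotonicity, and concavity on $[0,2s]$, we have
\begin{equation}
s\,v(s)\le D\le2s\,\phi(s)+s\sum_{j\ge2}\phi(js)=s\,[v(s)+\phi(s)].\label{riem}
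\end{equation}
With $a=0$ and $H=D$, Eq.~(\ref{master}) reads $T_N\ge(\Lambda-1-\eps)/D$. Together with Eq.~(\ref{riem}), this proves the lower bound.

For the upper bound we construct a uniform skip chain. Take $0<\sigma\le3\eps/4$, and let $m$ be the largest integer with $m\sigma<\eps$. Every blind transition, including the one from the origin, advances $m$ sites, and a jump beyond site $N$ forms the product. Every sensitive transition retreats one site, at the rate
\begin{equation}
\theta=\frac1f\sum_{j=1}^me^{j\sigma}=m-v(\sigma).
\end{equation}
Concavity gives $\phi(y)\ge\phi(0)(1-y/\eps)$. Averaging this over $y=\sigma,\dots,m\sigma$ yields
\begin{equation}
\frac{v(\sigma)}m\ge\frac{\phi(0)}2\Big(1-\frac\sigma\eps\Big)\ge q\equiv\frac{\phi(0)}8 .\label{q}
\end{equation}

An excursion is a walk $X$ that starts at $m$ and stops at $0$ or in $[N+1,N+m]$. We apply optional stopping in each branch.

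In the wrong branch $e^{\sigma X}$ is a martingale, since $e^{m\sigma}-1=f\theta(1-e^{-\sigma})$. Hence $\alpha_W\le e^{m\sigma-N\sigma}\le fe^{-N\sigma}$. The drift is
\[
m-f\theta=-\sum_{j=1}^m(e^{j\sigma}-1)\le-\frac{m(m+1)\sigma}2\le-\frac{m\eps}2 .
\]
As the final position is nonnegative, $\tau_W\le2/\eps$.

In the correct branch, let $z\in(0,1)$ solve $z+\dots+z^m=\theta$. Then $z^X$ is a martingale, so $1-\alpha_C\le z^m\le\theta/m$. By Eq.~(\ref{q}), $\alpha_C\ge q$. The drift is $v(\sigma)$, so $m+v(\sigma)\tau_C\le\alpha_C(N+m)$. Because $v(\sigma)\le m$, this gives $(1+\tau_C)/\alpha_C\le(N+m)/v(\sigma)$. Altogether, the chain satisfies
\begin{equation}
\eta\le\frac fq\,e^{-N\sigma},\qquad T\le\frac N{v(\sigma)}+\frac{1+2/\eps}q .\label{skip}
\end{equation}

To reach the prescribed error, take $\sigma=s(1+g/\Lambda)$ with $g=\ln(f/q)$. This is at most $3\eps/4$ once $\Lambda\ge2g$. By Eq.~(\ref{q}), $v(s)$ has at most $v(s)/q$ nonzero terms. Since $|\phi'|\le1$, each of them drops by at most $\eps g/\Lambda$ when $s$ is replaced by $\sigma$. Thus $v(\sigma)\ge v(s)[1-\eps g/(q\Lambda)]$. Equation (\ref{riem}) gives $N/v(s)\ge\Lambda/D$, so the additive constant in Eq.~(\ref{skip}) is also of relative order $1/\Lambda$. This completes the proof of Eq.~(\ref{all}).

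Equation (\ref{riem}) also implies $sv(s)\ge\max(D-s,D/2)$. For $s\le\eps/2$ and $\Lambda\ge K$, we therefore have
\begin{equation}
\frac{\Lambda-1-\eps}D\le T_N(\eta)\le\frac\Lambda D+K\Big(1+\frac{\Lambda^2}N\Big).\label{wald}
\end{equation}
The constant $D$ is the relative entropy of an exponential distribution with mean $1$ from one with mean $f$. The lower bound is thus the counterpart of Wald's inequality \cite{Wald}. The upper bound shows that a proofreading network attains it to leading order when $N\gg\Lambda$, and to within a constant when $N$ is of order $\Lambda^2$.

\subsection{Approach to the Hopfield Limit}

Next we fix $N$ and let $\xi=\ln(\eta f^N)$ tend to zero. Put $h_0=1$ and $h_i=1+f^{-i}$ for $i\ge1$. We show that
\begin{equation}
T_N(\eta)=\frac{R_N}\xi+O(1),\qquad
R_N=\left[\sum_{i=0}^{N-1}\sqrt{h_i\,(1-f^{\,i-N})}\right]^2 .\label{pole}
\end{equation}

Take a network with $\xi<\eps$, and choose $\kappa$ as in Eq.~(\ref{Tsum}). Since $\Lambda>(N-1)\eps$ and each $d_i<\eps$, we must have $n=N$. The numbers $\delta_0=-y_1$ and $\delta_i=\eps-d_i$, $i=1,\dots,N$, are positive and add up to $\xi$. Consequently $y_2>0$ and $y_{i+2}-y_i>\eps$, so each of the sums in Eqs.~(\ref{cb}) and (\ref{cc}) has a single nonzero term. Using $x_i<f^{i-1}$, we obtain, for $0\le i<N$,
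\[
\Delta_{i+1}\ge\frac{h_i}{1-e^{-\delta_i}}\ge\frac{h_i}{\delta_i},\qquad
1-\eta x_{i+1}\ge1-e^\xi f^{\,i-N}>0 .
\]
Equation (\ref{Tsum}) and the Cauchy--Schwarz inequality now give
\[
T\ge\sum_{i=0}^{N-1}\frac{h_i(1-e^\xi f^{\,i-N})}{\delta_i}
\ge\frac1\xi\left[\sum_{i=0}^{N-1}\sqrt{h_i(1-e^\xi f^{\,i-N})}\right]^2 .
\]
The right side is decreasing in $\xi$, so it also bounds $T_N(\eta)$. It equals $R_N/\xi+O(1)$.

Conversely, in Eq.~(\ref{AM}) choose $\rho_i=[h_i/(1-f^{\,i-N})]^{1/2}$ for $i<N$, and let $\rho_N=M\to\infty$. Then
\begin{align*}
\xi&=\frac1M\sum_{i<N}\rho_i(1-f^{\,i-N})+O(M^{-2})=\frac{\sqrt{R_N}}M+O(M^{-2}),\\
T&=M\sum_{i<N}\frac{h_i}{\rho_i}+O(1)=M\sqrt{R_N}+O(1).
\end{align*}
As $M$ grows, $\xi$ takes all small positive values. Eliminating $M$ proves Eq.~(\ref{pole}).

The argument that leaves one term in each constraint applies to any list with $x_{n+1}>f^{N-1}$. Since $x_{n+1}\ge\kappa/J$, it covers every network with $T+\kappa\eta<\kappa f^{1-N}$, and the resulting skip chain has $j(i)=i+1$. Such networks exist for all large $\kappa$. Hence, at any $N$ and all sufficiently large $\kappa$, the infimum in Eq.~(\ref{exact}) is exactly the infimum over AM chains with site-dependent rates.

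\subsection{Comparison with the Standard Schemes}

Consider dKPR with arbitrary site-dependent reset rates $\psi_i$. It has $\alpha_C=\prod_i(1+\psi_i)^{-1}$ and $1/\eta=\prod_i[f-(f-1)/(1+\psi_i)]$. Two applications of the inequality of arithmetic and geometric means give $e^s\le f-(f-1)\alpha_C^{1/N}$. Since $T\ge1/\alpha_C$,
\begin{equation}
T_{\rm dKPR}\ge\left[\frac{f-1}{f-e^s}\right]^N.\label{dkpr}
\end{equation}
At any fixed $s$ this is exponential in $N$, whereas the upper bound in Eq.~(\ref{high}) is linear. The advantage of the AM observed in Ref.~\cite{MNB} is therefore exponential in the length of the chain, and no tuning of the reset rates removes it.

The uniform AM has $\rho_l=\theta^l$. At fixed $s$ and large $N$, Eq.~(\ref{AM}) shows that the error $e^{-Ns}$ requires $\theta\ge e^s/f-o(1)$. For fixed $1/f<\theta<1$, it gives $T=[N+O(1)]/(1-\theta)$ and an error of order $(f\theta)^{-N}$. The first sum in $T$ increases with $\theta$, so the best uniform AM takes a time $[1+o(1)]N/\phi(s)$.

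By Eq.~(\ref{high}), this is asymptotically optimal among all networks when $s\ge s_0$. When $s<\eps/2$, the skip chain is faster by the factor $v(s)/\phi(s)>1$, which diverges as $s\to0$. Choosing a different $s$ does not close the gap. For weak discrimination, the time of the uniform AM per unit of $\Lambda$ is at best $1/\max_s[s\phi(s)]\simeq4/\eps^2$, whereas the optimum is $1/D\simeq2/\eps^2$.

Near the Hopfield limit both standard schemes are far from optimal. Equation (\ref{dkpr}) gives $T_{\rm dKPR}\ge[N\phi(0)/\xi]^N$, with the exponent found numerically for resets in Ref.~\cite{CMP}. For the uniform AM,
\[
e^\xi=\frac{\sum_{l=0}^N\theta^{-l}}{\sum_{l=0}^N(f\theta)^{-l}} .
\]
Thus $\xi\to0$ forces $\theta\simeq\phi(0)/\xi$, and $T\ge\theta^N$ again grows at least as $\xi^{-N}$. Equation (\ref{pole}) shows that the optimal exponent is one for every $N$. Only the last backward rate of the chain needs to become large.

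\section{Conclusions}

We have found how fast a proofreading network of a given size can be. The problem reduces exactly to Eq.~(\ref{exact}), and it suffices to consider skip chains. Their structure is the reverse of classical proofreading: the blind steps are long and the discriminating steps are short. At high specificity the best forward jumps shrink to one site, and the absorption mode of Ref.~\cite{MNB}, with a bottleneck at its end, is optimal among all networks to relative order $1/N$. When states are plentiful, long jumps allow the network to reach the speed of a sequential statistical test.

The results have three limitations. First, Eq.~(\ref{exact}) determines the convex envelope of the tradeoff curve, and we have not shown that the curve itself is convex. Equations (\ref{high}), (\ref{all}), (\ref{wald}) and (\ref{pole}) do not need this. Second, for fixed $0<s<s_0$ our closed forms determine the leading coefficient only to within the factor $1+\phi(s)/v(s)\le2$. Third, we have not limited dissipation, and the optimal chains, like the AM itself, discriminate in their internal transitions. If the driving is finite, or if only unbinding discriminates \cite{WAG}, our lower bounds remain valid but need not be attained.

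Because the lower bounds do not depend on topology, they can be used when the mechanism is unknown. Given $f$ and the largest blind rate, a measured error and completion time restrict, through Eq.~(\ref{master}), how few intermediate states the mechanism can have.

\begin{thebibliography}{99}

\bibitem{Hopfield} J.~J. Hopfield, Proc. Natl. Acad. Sci. USA {\bf 71}, 4135 (1974).

\bibitem{Ninio} J. Ninio, Biochimie {\bf 57}, 587 (1975).

\bibitem{McKeithan} T.~W. McKeithan, Proc. Natl. Acad. Sci. USA {\bf 92}, 5042 (1995).

\bibitem{MNB} B. Munsky, I. Nemenman, and G. Bel, J. Chem. Phys. {\bf 131}, 235103 (2009); arXiv:0909.2631.

\bibitem{MHL} A. Murugan, D.~A. Huse, and S. Leibler, Proc. Natl. Acad. Sci. USA {\bf 109}, 12034 (2012).

\bibitem{CMP} D. Chiuchiu, S. Mondal, and S. Pigolotti, New J. Phys. {\bf 25}, 043007 (2023); arXiv:2208.09381.

\bibitem{BKI} K. Banerjee, A.~B. Kolomeisky, and O.~A. Igoshin, Proc. Natl. Acad. Sci. USA {\bf 114}, 5183 (2017).

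\bibitem{BM} A. Biswas and L. Mahadevan, arXiv:2606.12795 (2026).

\bibitem{WAG} F. Wong, A. Amir, and J. Gunawardena, Phys. Rev. E {\bf 98}, 012420 (2018).

\bibitem{Ravi} R. Ravi, arXiv:2612.11104 (2026).

\bibitem{OH} J.~A. Owen and J.~M. Horowitz, Nat. Commun. {\bf 14}, 1280 (2023).

\bibitem{LB} S. Liang and R. Bao, arXiv:2608.06368 (2026).

\bibitem{Wald} A. Wald, Ann. Math. Stat. {\bf 16}, 117 (1945).

\bibitem{DKW} A. Dvoretzky, J. Kiefer, and J. Wolfowitz, Ann. Math. Stat. {\bf 24}, 254 (1953).

\bibitem{PS} G. Peskir and A.~N. Shiryaev, Ann. Stat. {\bf 28}, 837 (2000).

\bibitem{SV} E.~D. Siggia and M. Vergassola, Proc. Natl. Acad. Sci. USA {\bf 110}, E3704 (2013).

\bibitem{HC} M.~E. Hellman and T.~M. Cover, Ann. Math. Stat. {\bf 41}, 765 (1970).

\bibitem{SS} R.~D. Smallwood and E.~J. Sondik, Oper. Res. {\bf 21}, 1071 (1973).

\bibitem{Wilson} A. Wilson, Econometrica {\bf 82}, 2257 (2014).

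\end{thebibliography}

\end{document}
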